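\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amssymb, a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}
\def\cs{\mathcal{S}}
\def\ch{\mathcal{H}}
\DeclareMathOperator{\size}{size}

\title{Learning sums of read-once branching programs in different orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c \ge 1$ be a fixed integer. We show that over any field, a sum of $c$ read-once oblivious branching programs, each reading the variables in its own known order, can be learned exactly in deterministic polynomial time from membership and equivalence queries. This is the learning counterpart of the identity test of Gurjar, Korwar, Saxena and Thierauf, and it applies both to parities of ordered binary decision diagrams and to sums of read-once oblivious algebraic branching programs. The proof uses a sieving technique, which isolates the linear combinations of several unknown functions that have small programs.
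\end{abstract}

\tableofcontents

\section{Introduction}

In all that follows $\F$ is an arbitrary field, $\Sigma$ is an alphabet of finite size $q \ge 2$, and $X$ is a set of $n \ge 1$ variables. An \emph{order} is a linear order on $X$. If $J \subset I \subset X$ and $x \in \Sigma^I$, then $x(J)$ denotes the restriction of $x$ to $J$. In our running times, an arithmetic operation or an equality test in $\F$ has unit cost. All implied constants are absolute.

\subsection{Branching programs arising from one order}

Several familiar ways of representing a function of many variables consist in reading the variables once, in a prescribed order, while keeping a short vector in memory.

\begin{definition} \label{ordered program}
Let $\pi$ be an order, listing $X$ as $\xi_1, \dots, \xi_n$. A function $f: \Sigma^X \to \F$ has \emph{width at most $w$ in the order $\pi$} if there are vectors $b, b' \in \F^w$ and maps $M_1, \dots, M_n: \Sigma \to \F^{w \times w}$ such that
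\[ f(x) = b^T M_1(x_{\xi_1}) \cdots M_n(x_{\xi_n}) b' \]
for every $x \in \Sigma^X$. We call such a representation a \emph{read-once oblivious program}.
\end{definition}

Depending on the context, these programs go by different names.

\begin{itemize}
\item \emph{Ordered binary decision diagrams} (OBDDs) are the case where $\Sigma = \{0,1\}$ and the matrices describe deterministic transitions.
\item \emph{Multiplicity automata}, restricted to words of length $n$, are the case where $M_t$ does not depend on $t$.
\item \emph{Read-once oblivious algebraic branching programs} (ROABPs) of individual degree at most $d$ are the case where the entries of the $M_t$ are univariate polynomials of degree at most $d$.
\end{itemize}

By a theorem of Nisan \cite{Nisan}, the least width of $f$ is the largest rank of the matrices obtained by splitting the variables into an initial segment of $\pi$ and its complement. This makes the model one of the main positive examples of exact learning. There the learner may ask a \emph{membership query}, which returns $f(x)$ for a chosen $x$. It may also ask an \emph{equivalence query}, which submits an efficiently evaluable hypothesis $h$ and returns either a confirmation that $h=f$ or some $x$ with $h(x) \neq f(x)$.

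Angluin's polynomial-time algorithm for finite automata \cite{Angluin} was adapted to OBDDs in a known order by Gavald\`a and Guijarro \cite{GG}, and to multiplicity automata by Bergadano and Varricchio \cite{BV} and by Beimel, Bergadano, Bshouty, Kushilevitz and Varricchio \cite{BBBKV}. Klivans and Shpilka \cite{KS} deduced reconstruction algorithms for several classes of arithmetic circuits, and Forbes and Shpilka \cite{FS} made the reconstruction of ROABPs deterministic in quasi-polynomial time. In these results the order is given, and finding a best order is NP-hard \cite{BDGT}.

\subsection{A question on sums in different orders}

A sum of functions of small width in the same order again has small width. This fails as soon as two orders are involved: Kayal, Nair and Saha \cite{KNS} exhibited a sum of two ROABPs of constant width which has exponential width in every order. The algorithms above therefore take exponential time on such sums.

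Identity testing nonetheless remains possible. Gurjar, Korwar, Saxena and Thierauf \cite{GKST} extended the test of Raz and Shpilka \cite{RS} to sums of $c$ explicitly given ROABPs in arbitrary orders, in polynomial time for each fixed $c$. They also constructed hitting sets of quasi-polynomial size for these sums. Recent work has given identity tests for sums of powers of ROABPs \cite{KST}, and equivalence tests for decision diagrams over different trees \cite{BMR}. As far as we know, the corresponding learning problem has remained open, even for $c=2$.

\begin{question} \label{Main question}
Let $c \ge 2$ be fixed, and let $\pi_1, \dots, \pi_c$ be given orders. Suppose that $f = f_1 + \dots + f_c$, where $f_j$ has width at most $w$ in the order $\pi_j$. Can $f$ be learned in time polynomial in $n$, $q$ and $w$?
\end{question}

The learner has access to $f$ alone, whereas the polynomial-time test of \cite{GKST} works by inspecting one of the summands. Nor does the decomposition have to be unique. The reconstruction algorithms that we know for sums of multilinear terms with different structures, such as those of Gupta, Kayal and Lokam \cite{GKL} and of Bhargava, Saraf and Volkovich \cite{BSV}, treat a bounded number of products. Here each summand may be a sum of exponentially many products. We will also see in Example \ref{Example products} that the analogue of Question \ref{Main question} for $f_1f_2$ in place of $f_1+f_2$ has a negative answer under a standard cryptographic assumption.

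\subsection{Main results}

We answer Question \ref{Main question} positively.

\begin{theorem} \label{Sum theorem}
There is a deterministic algorithm which, given orders $\pi_1, \dots, \pi_c$ and an integer $w \ge 1$, learns every sum of $c$ functions of width at most $w$ in these respective orders. It uses membership and equivalence queries and runs in time $(nqw)^{2^{O(c)}}$.
\end{theorem}

The hypotheses of the algorithm are read-once programs that start in the order $\pi_1$, may at any moment hand the unread variables over to the order $\pi_2$, and so on. It costs nothing to allow the target to be of this more general kind as well.

\begin{definition} \label{Pi-program}
Let $c \ge 0$ and let $\Pi = (\pi_1, \dots, \pi_c)$ be a list of orders. A \emph{$\Pi$-program} is a finite set of nodes. Each node $v$ has a \emph{phase} $p(v) \in [c]$, a set $I_v \subset X$, and a function $f_v: \Sigma^{I_v} \to \F$, specified as follows.
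\begin{enumerate}
\item If $I_v = \emptyset$ then $f_v$ is a given scalar.
\item Otherwise $v$ \emph{reads} the first variable $\xi_v$ of $I_v$ in the order $\pi_{p(v)}$, and
\[ f_v(x) = \sum_{v'} \omega_{v,v'}(x_{\xi_v}) f_{v'}(x(I_{v'})) \]
for given weights $\omega_{v,v'}: \Sigma \to \F$. The sum is over the nodes $v'$ with $I_{v'} = I_v \setminus \{\xi_v\}$ and $p(v') \ge p(v)$.
\end{enumerate}
The program \emph{computes} $f: \Sigma^I \to \F$ if $f$ is a linear combination of the $f_v$ with $I_v = I$. We write $\size_\Pi f$ for the least number of nodes of a $\Pi$-program computing $f$, or $\infty$ if there is none.
\end{definition}

Taking disjoint unions of programs shows that $\size_\Pi$ is subadditive. If $c=0$ then a program has no nodes and computes only the zero function. Our main theorem is the following.

\begin{theorem} \label{Main theorem}
There is a deterministic algorithm which takes a list $\Pi$ of $c \ge 1$ orders and an integer $s \ge 1$, and makes membership and equivalence queries to an arbitrary function $f: \Sigma^X \to \F$. In time $(nqs)^{2^{O(c)}}$ it either outputs a $\Pi$-program computing $f$, or correctly reports that $\size_\Pi f > s$. All its hypotheses are $\Pi$-programs.
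\end{theorem}

\begin{proof}[Proof of Theorem \ref{Sum theorem}]
A function of width at most $w$ in the order $\pi_j$ is computed by $w(n+1)$ nodes of phase $j$. So the sum satisfies $\size_\Pi f \le cw(n+1)$, and we apply Theorem \ref{Main theorem} with this value of $s$.
\end{proof}

If no bound $s$ is known then it suffices to double $s$ after each negative report. Taking $\F = \F_2$ and using the usual simulation of equivalence queries by random examples \cite{Angluin queries}, we obtain a Boolean statement.

\begin{corollary}
Let $c$ be fixed. The parity of $c$ OBDDs in known orders is exactly learnable in deterministic polynomial time. It is PAC learnable with membership queries in polynomial time under every distribution.
\end{corollary}

For polynomials, equivalence queries can be dispensed with. A \emph{hitting set} for a class of polynomials is a set of points on which no non-zero member of the class vanishes identically.

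\begin{theorem} \label{Polyn reconstruction}
Let $d,w \ge 1$, assume that $|\F| \ge 2nd$, and write $N = 2ndw$. Let $f \in \F[X]$ be a sum of $c$ ROABPs of width at most $w$ and individual degree at most $d$, in known orders. From evaluations of $f$ we can find an algebraic branching program computing $f$, every path of which reads each variable once,
\begin{enumerate}
\item with probability at least $1-\delta$, in time $N^{2^{O(c)}} \log(2/\delta)$;
\item deterministically, in time $N^{2^{O(c)}} |\ch|$, when given a hitting set $\ch$ for sums of $c$ ROABPs of individual degree at most $d$ and of a suitable width $W = N^{2^{O(c)}}$.
\end{enumerate}
\end{theorem}

Over sufficiently large fields, \cite{GKST} constructs such a hitting set in time $(ndW)^{O(c2^c\log(ndW))}$. For fixed $c$, Item 2 hence runs in quasi-polynomial time.

A multilinear depth-three circuit with $k$ product gates that all respect one partition of $X$ has width at most $2k$ in any order that lists the parts consecutively. Theorem \ref{Polyn reconstruction} therefore covers multilinear depth-three circuits of unbounded top fan-in in which every product gate respects one of $c$ known partitions. The case of one partition is in \cite{KS}.

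Let us state what we do not prove. The orders must be known, and the output is a $\Pi$-program rather than a sum of $c$ oblivious programs. The dependence on $c$ is doubly exponential, as it is in \cite{GKST}. Our bounds count field operations, so they are also bounds on bit operations over a fixed finite field, but we make no claim about bit complexity over $\mathbb{Q}$.

Section \ref{Section: technique} introduces the sieving technique and the two lemmas behind it. We prove Theorem \ref{Main theorem} in Section \ref{Section: learning} and Theorem \ref{Polyn reconstruction} in Section \ref{Section: polynomials}.

\section{The sieving technique} \label{Section: technique}

We first fix some notation. Let $\Pi = (\pi_1, \dots, \pi_c)$ be a non-empty list of orders, and let $\Pi' = (\pi_2, \dots, \pi_c)$. Given $I \subset X$, we list its elements as $\xi_1, \dots, \xi_\ell$ according to $\pi_1$, and we put
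\[ J_t = \{\xi_{t+1}, \dots, \xi_\ell\} \]
for $0 \le t \le \ell$. A word $u \in \Sigma^t$ is viewed as an assignment to $\xi_1, \dots, \xi_t$. For $f: \Sigma^I \to \F$, the \emph{slice} $f[u]: \Sigma^{J_t} \to \F$ is obtained from $f$ by fixing these variables according to $u$.

If $g = (g_1, \dots, g_m)$ is a tuple of functions $\Sigma^I \to \F$ and $\kappa \in \F^m$, then we write $\kappa \cdot g$ for $\sum_i \kappa_i g_i$. A query to $g$ at $x$ returns all the values $g_i(x)$.

\subsection{A few examples}

The following examples explain why we will have to learn a tuple of functions, even though the target is a single function.

\begin{example} \label{Example one order}
Assume that $f$ has width at most $w$ in the order $\pi_1$. For each $t$ the slices $f[u]$ with $u \in \Sigma^t$ span a space of dimension at most $w$. The algorithms of \cite{Angluin, BBBKV} look for sets $B_t \subset \Sigma^t$ indexing bases of these spaces, and for relations
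\[ f[ua] = \sum_{u' \in B_t} \omega_{u,u'}(a) f[u'] \]
for all $u \in B_{t-1}$ and $a \in \Sigma$. These relations form a program for $f$. Each of them asserts that a certain linear combination of slices is zero, and a counterexample to the program refutes one of these assertions.
\end{example}

\begin{example} \label{Example two orders}
Now let $f = f_1+f_2$, where $f_j$ has width at most $w$ in the order $\pi_j$. The slices of $f_2$ along $\pi_1$ may span a space of exponential dimension, so the relations of Example \ref{Example one order} need not exist. However, for any $w+1$ words $u_0, \dots, u_w$ of the same length there is $\lambda \neq 0$ with $\sum_j \lambda_j f_1[u_j] = 0$, and then
\[ \sum_j \lambda_j f[u_j] = \sum_j \lambda_j f_2[u_j] \]
has width at most $w(w+1)$ in the order $\pi_2$. So we do have relations, up to remainders which are learnable in the order $\pi_2$. If $f_1$ is given then $\lambda$ comes from Gaussian elimination. Without $f_1$, we have to search the span of $w+1$ unknown functions for an element of small width.
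\end{example}

\begin{example} \label{Example minrank}
That search cannot be expected to be exact. If $|I|=2$, then the functions are matrices and width is rank, and minimising the rank over an affine space of matrices is NP-hard \cite{BFS}. The combinations of small rank do not form a subspace either. But if a space of dimension $m$ is spanned by matrices of rank at most $w$, then all its elements have rank at most $mw$. This suggests looking for a subspace that contains every combination with a small program, and allowing its other elements to have somewhat larger programs.
\end{example}

\begin{example} \label{Example products}
The cancellation in Example \ref{Example two orders} is specific to sums, as a standard reduction shows. Any branching program of polynomial size on $k$ bits can be arranged to read its input from left to right a polynomial number $L$ of times. Consider arrays of $L \times k$ bits. One OBDD, reading by rows, simulates the program. A second OBDD, reading by columns, checks that all the rows are equal. A membership query to their product can be answered with at most one query to the original program. Learning products of two OBDDs in known orders is therefore at least as hard as learning general branching programs, which cannot be done in polynomial time if there are pseudorandom functions in $\mathrm{NC}^1$.
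\end{example}

\subsection{The main sieving statement}

Example \ref{Example minrank} leads to the following definition.

\begin{definition} \label{Sieve definition}
Let $\Pi$ be a possibly empty list of orders, let $g$ be a tuple of $m \ge 0$ functions $\Sigma^I \to \F$, and let $s \ge 1$. A vector $\kappa \in \F^m$ is \emph{simple} if $\size_\Pi (\kappa \cdot g) \le s$.

A \emph{proposal} consists of a subspace $K \subset \F^m$ containing every simple vector, a $\Pi$-program, and a linear map $\kappa \mapsto h_\kappa$ from $K$ to the linear combinations of the nodes $v$ with $I_v = I$. An \emph{error} of the proposal is a pair $(\kappa, x) \in K \times \Sigma^I$ such that $h_\kappa(x) \neq (\kappa \cdot g)(x)$.

A \emph{sieve} for $(\Pi, g, s)$ is a deterministic procedure with query access to $g$ which outputs a proposal, and which outputs a new proposal whenever it is given an error of the current one.
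\end{definition}

The \emph{cost} of a sieve is the largest total number of operations that it can perform over any sequence of errors. This includes its queries and the writing of its proposals. In particular, the cost bounds the number of errors that the sieve can be given and the sizes of its programs.

\begin{proposition} \label{Sieve proposition}
For every list $\Pi$ of $c \ge 0$ orders, every tuple $g$ of $m \ge 1$ functions and every $s \ge 1$, there is a sieve for $(\Pi,g,s)$ with cost at most $(2nqms)^{2^{O(c+1)}}$. It is given by one algorithm, which takes $\Pi$, $I$, $m$ and $s$ as input.
\end{proposition}

Nothing is assumed about $g$ here. This is important, because the tuples that arise in the induction will mostly contain functions without small $\Pi$-programs.

The proof rests on two lemmas. The first extends Example \ref{Example two orders} to $\Pi$-programs. Cancelling one summand with a functional supported on a few prefixes is the main step of the test in \cite{GKST}. Karam \cite{Karam} uses functionals of small support in a similar way to compare decompositions of a tensor along different partitions.

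\begin{lemma} \label{Cancellation lemma}
Let $\Pi$ be non-empty, let $f: \Sigma^I \to \F$ satisfy $\size_\Pi f \le s$, and let $u_0, \dots, u_s \in \Sigma^t$ for some $0 \le t \le \ell$. Then there are $\lambda_0, \dots, \lambda_s \in \F$, not all zero, such that
\[ \size_{\Pi'} \Big( \sum_{j=0}^s \lambda_j f[u_j] \Big) \le s(s+1). \]
\end{lemma}

\begin{proof}
Fix a $\Pi$-program with at most $s$ nodes that computes $f$, and discard the nodes with $I_v \not\subset I$. Let $V_t$ be the span of the $f_v$ with $p(v)=1$ and $I_v = J_t$. For $u \in \Sigma^t$ and a node $v$, let $f_v^u$ be the function on $\Sigma^{I_v \cap J_t}$ obtained from $f_v$ by fixing the variables of $I_v \setminus J_t$ according to $u$. We claim that
\begin{equation} \label{slice decomposition}
f[u] \in V_t + \operatorname{span} \{ f_v^u : p(v) \ge 2,\ J_t \subset I_v \}.
\end{equation}
For $t=0$ this holds by definition. To pass from $t$ to $t+1$ we fix the value of $\xi_{t+1}$. The terms in the span on the right keep their form. A node of phase $1$ with $I_v = J_t$ reads $\xi_{t+1}$, so its function becomes a combination of functions $f_{v'}$ with $I_{v'} = J_{t+1}$. Each of these belongs to $V_{t+1}$ if $p(v')=1$, and to the new span otherwise. This proves \eqref{slice decomposition}.

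We next check that every element of the span in \eqref{slice decomposition} is computed by a $\Pi'$-program with at most $s$ nodes. Say that a node $v$ with $p(v) \ge 2$ is \emph{kept} if $I_v = \emptyset$ or $\xi_v \in J_t$. If $p(v) \ge 2$ and $v$ is not kept, then it reads a variable that is fixed by $u$. By induction on $|I_v|$, the function $f_v^u$ is then a linear combination of functions $f_{v'}^u$ with $v'$ kept, $p(v') \ge p(v)$ and $I_{v'} \cap J_t = I_v \cap J_t$.

Give each kept node $v$ the set $I_v \cap J_t$ and the phase $p(v)-1$. If $I_v \neq \emptyset$, then $\xi_v$ is still the first variable of this set in the order $\pi_{p(v)}$. Substituting the above combinations into the recurrences of the kept nodes therefore gives a $\Pi'$-program whose node functions are the $f_v^u$. It computes every element of the span in \eqref{slice decomposition}.

We can thus write $f[u_j] = \gamma_j + \rho_j$ with $\gamma_j \in V_t$ and $\size_{\Pi'} \rho_j \le s$. Since $\dim V_t \le s$, there is $\lambda \neq 0$ with $\sum_j \lambda_j \gamma_j = 0$. Subadditivity concludes the proof.
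\end{proof}

The sieve will collect linear forms, each simple vector being annihilated by all but a few of them. The second lemma, an argument with disjoint information sets as in coding theory, extracts one form which annihilates all the simple vectors at once.

\begin{lemma} \label{Forms lemma}
Let $\phi_1, \dots, \phi_{ms+1}$ be non-zero linear forms on $\F^m$. In time polynomial in $m$ and $s$ we can find an index $j$ with the following property: if $\kappa \in \F^m$ satisfies $\phi_i(\kappa) \neq 0$ for at most $s$ indices $i$, then $\phi_j(\kappa) = 0$.
\end{lemma}

\begin{proof}
Choose a set $D_1$ indexing a basis of the span of all the forms, and remove it. Choose a set $D_2$ indexing a basis of the span of the remaining forms, and continue in this way up to $D_s$. Each $D_k$ has at most $m$ elements, so some index $j$ remains at the end. For every $k$, the form $\phi_j$ lies in the span of the forms indexed by $D_k$. If $\phi_j(\kappa) \neq 0$, then each of the $s+1$ disjoint sets $D_1, \dots, D_s, \{j\}$ contains an index $i$ with $\phi_i(\kappa) \neq 0$.
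\end{proof}

\section{Exact learning of programs with several orders} \label{Section: learning}

We now prove Proposition \ref{Sieve proposition} by induction on $c$, and deduce Theorem \ref{Main theorem}. The empty tuple has a trivial sieve, with $K = \{0\}$ and no errors, and we will use it without further comment.

\subsection{The case of the empty list of orders}

Let $c=0$. A vector $\kappa$ is then simple if and only if $\kappa \cdot g = 0$. The sieve proposes the empty program, the map $h_\kappa = 0$, and the space $K$ of all $\kappa$ such that $\kappa \cdot g$ vanishes at the points $x$ of the errors received so far. This space contains every simple vector. Each error lowers its dimension by one, so there are at most $m$ errors and the cost is $(2nqms)^{O(1)}$.

\subsection{Proof in the general case}

\begin{proof}[Proof of Proposition \ref{Sieve proposition}]
Let $c \ge 1$, and assume that we have sieves for the list $\Pi'$.

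The run of the sieve is divided into \emph{epochs}. During an epoch the subspace $K$ does not change. It is $\F^m$ in the first epoch, and its dimension drops by one from each epoch to the next. If $K = \{0\}$ then we make the trivial proposal, which has no errors. Otherwise we choose a basis of $K$ and replace $g$ by the tuple of the corresponding linear combinations. In describing an epoch we may hence assume that $K = \F^m$, with $m \ge 1$ at most its original value.

\medskip

\textbf{Step 1: The table.} We maintain sets of words $B_t \subset \Sigma^t$ for $0 \le t \le \ell$. The set $B_0$ consists of the empty word $\epsilon$. For $t \ge 1$, the set $B_t$ is empty at the start of the epoch, only grows, and is contained in
\[ C_t = \{ua : u \in B_{t-1},\ a \in \Sigma\}. \]
For each $t \in [\ell]$ we run a sieve $\cs_t$ for $(\Pi', g^t, s(s+1))$, where $g^t$ is the tuple of slices
\[ g^t = (g_i[u] : i \in [m],\ u \in C_t). \]
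Whenever $B_{t-1}$ grows, we discard $\cs_t$ and start it afresh on the new tuple.

The coefficient space of $g^t$ is $\F^m \otimes \F^{C_t}$. Writing $e_i$ and $e_u$ for the standard basis vectors, we have
\[ (\kappa \otimes e_u) \cdot g^t = (\kappa \cdot g)[u]. \]
Let $K_t$ and $r \mapsto h^t_r$ be the subspace and the linear map currently proposed by $\cs_t$, and put
\[ E_t = K_t + \sum_{u \in B_t} \F^m \otimes e_u. \]
We say that the table is \emph{closed} if $E_t = \F^m \otimes \F^{C_t}$ for every $t \in [\ell]$.

As long as the table is not closed, we find $t$ and $u \in C_t$ such that the subspace
\[ A = \{\kappa \in \F^m : \kappa \otimes e_u \in E_t\} \]
is proper. In particular $u \notin B_t$. We record a non-zero linear form $\phi_u$ that vanishes on $A$, and insert $u$ into $B_t$. If this brings the size of $B_t$ to $ms+1$, then we end the epoch at once, as explained in Step 2.

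\medskip

\textbf{Step 2: Ending an epoch.} We claim that for every simple vector $\kappa$ and every $t \in [\ell]$, at most $s$ words $u \in B_t$ satisfy $\phi_u(\kappa) \neq 0$.

Suppose that there are $s+1$ such words $u_0, \dots, u_s$, numbered in their order of insertion. Lemma \ref{Cancellation lemma} applied to $\kappa \cdot g$ provides $\lambda \neq 0$ such that
\[ \size_{\Pi'} \Big( \sum_k \lambda_k (\kappa \cdot g)[u_k] \Big) \le s(s+1). \]
Let $j$ be the largest index with $\lambda_j \neq 0$, and consider the moment just before $u_j$ was inserted. At that moment $u_0, \dots, u_{j-1}$ belonged to $B_t$, and $u_0, \dots, u_j$ all belonged to $C_t$. The vector
\[ \sum_{k \le j} \lambda_k \, \kappa \otimes e_{u_k} \]
was simple for the sieve $\cs_t$ then running, so it belonged to $K_t$. It follows that $\kappa \otimes e_{u_j}$ belonged to $E_t$, and hence that $\phi_{u_j}(\kappa) = 0$. This contradiction proves the claim.

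When $|B_t|$ reaches $ms+1$, we apply Lemma \ref{Forms lemma} to the forms $\phi_u$ with $u \in B_t$. By the claim, we obtain a non-zero form that vanishes on every simple vector. We start a new epoch with $K$ replaced by the kernel of this form. Thus $K$ always contains all the simple vectors, as Definition \ref{Sieve definition} requires.

\medskip

\textbf{Step 3: The proposal.} Assume that the table is closed. For each $t \in [\ell]$, $(i,u) \in [m] \times B_{t-1}$ and $a \in \Sigma$, Gaussian elimination gives scalars $\omega_{iu,i'u'}(a)$ and a vector $r(i,u,a) \in K_t$ such that
\[ e_i \otimes e_{ua} = \sum_{(i',u') \in [m] \times B_t} \omega_{iu,i'u'}(a) \, e_{i'} \otimes e_{u'} + r(i,u,a). \]
Applying both sides to $g^t$, we get the exact identity
\begin{equation} \label{true recurrence}
g_i[u](a,y) = \sum_{(i',u') \in [m] \times B_t} \omega_{iu,i'u'}(a) \, g_{i'}[u'](y) + (r(i,u,a) \cdot g^t)(y)
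\end{equation}
for all $y \in \Sigma^{J_t}$, where $a$ is the value of $\xi_t$.

Our program contains the nodes of the programs proposed by $\cs_1, \dots, \cs_\ell$, with their phases increased by one. It also contains, for $0 \le t \le \ell$ and $(i,u) \in [m] \times B_t$, a node of phase $1$ with set $J_t$, whose function we denote by $H_{i,u}$. For $u \in B_\ell$ we take $H_{i,u}$ to be the scalar $g_i(u)$. For $u \in B_{t-1}$ with $t \in [\ell]$ we take
\begin{equation} \label{hypothesis recurrence}
H_{i,u}(a,y) = \sum_{(i',u') \in [m] \times B_t} \omega_{iu,i'u'}(a) \, H_{i',u'}(y) + h^t_{r(i,u,a)}(y).
\end{equation}
The last term is a linear combination of nodes with set $J_t$, with coefficients depending only on $i$, $u$ and $a$. So we have defined a $\Pi$-program. We propose it together with the map
\[ h_\kappa = \sum_{i=1}^m \kappa_i H_{i,\epsilon}. \]

\medskip

\textbf{Step 4: Processing an error.} Let $(\kappa,x)$ be an error of this proposal, and write $a_t = x_{\xi_t}$ and $y_t = x(J_t)$. We claim that there are $t \in [\ell]$ and $(i,u) \in [m] \times B_{t-1}$ such that
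\begin{equation} \label{lower error}
(r(i,u,a_t),\ y_t) \text{ is an error of the proposal of } \cs_t.
\end{equation}
Indeed, if there are none, then the last terms of \eqref{true recurrence} and \eqref{hypothesis recurrence} agree at $(a_t,y_t)$ for all $t$, $i$ and $u$. A downward induction starting from $t=\ell$ then shows that $H_{i,u}(y_t) = g_i[u](y_t)$ for all $t$ and all $(i,u) \in [m] \times B_t$. The case $t=0$ gives $h_\kappa(x) = (\kappa \cdot g)(x)$, a contradiction.

We find an error as in \eqref{lower error} by trying all $t$, $i$ and $u$, and we pass it to $\cs_t$. We then close the table again as in Step 1, possibly entering new epochs, and make a new proposal as in Step 3.

\medskip

\textbf{Step 5: The cost.} We now let $m$ denote the original length of the tuple, and put $z = 2nqms$. There are at most $m$ epochs with $K \neq \{0\}$. Each has at most $nms+1$ insertions and starts at most $n + nms$ sieves for $\Pi'$. So there are at most $z^2$ insertions and at most $z^2$ such sieves in total.

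Whenever one of these sieves is started, all the sets $B_t$ have size at most $ms$. Its tuple therefore has length at most $m' = m^2qs$, and its size parameter is $s' = s(s+1)$. Hence
\[ 2nqm's' \le z^3. \]

Let $\Lambda_c(z) \ge 1$ be the largest cost of our sieve over all lists of $c$ orders and all inputs with $2nqms \le z$, and write $\Lambda' = \Lambda_{c-1}(z^3)$. Each sieve for $\Pi'$ has cost at most $\Lambda'$, and we answer each of its queries using at most $z$ queries to $g$ and $z^{O(1)}$ operations. Every error that we receive is turned into an error for one of these sieves, so we receive at most $z^2 \Lambda'$ errors.

The remaining work, for each insertion, error or proposal, consists of linear algebra in dimension at most $z^3$ and of evaluating or copying programs with at most $z^2 + n\Lambda'$ nodes. Consequently there is an absolute constant $C$ such that
\[ \Lambda_0(z) \le z^C \quad \text{and} \quad \Lambda_c(z) \le \big(z \Lambda_{c-1}(z^3)\big)^C. \]
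This gives $\Lambda_c(z) \le z^{\eta_c}$, where $\eta_0 = C$ and $\eta_c = C(1+3\eta_{c-1})$. As $\eta_c = 2^{O(c+1)}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main theorem}]
Run the sieve of Proposition \ref{Sieve proposition} with $I = X$, $m=1$ and $g = (f)$, answering its queries by membership queries. If it proposes $K = \{0\}$, then the vector $1$ is not simple, and we report that $\size_\Pi f > s$. Otherwise we submit $h_1$ as an equivalence query. If $h_1 = f$ then we stop, and if we receive a counterexample $x$ then we give the error $(1,x)$ to the sieve. The bound on the cost of the sieve bounds both the number of rounds and the total time.
\end{proof}

\section{Reconstruction of polynomials} \label{Section: polynomials}

It remains to prove Theorem \ref{Polyn reconstruction}. We choose $\Sigma \subset \F$ of size $q = d+1$, and put $s = cw(n+1)$. A function on $\Sigma^I$ extends uniquely to a polynomial of individual degree at most $d$, and we identify the two.

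Given a $\Pi$-program, we replace each weight by the univariate polynomial of degree at most $d$ that interpolates it. Every path reads each of its variables once, so the resulting algebraic branching program computes the extension of the function computed by the $\Pi$-program. It therefore suffices to learn the restriction of $f$ to $\Sigma^X$, which satisfies $\size_\Pi f \le s$.

\subsection{The randomised algorithm}

\begin{proof}[Proof of Item 1 of Theorem \ref{Polyn reconstruction}]
We run the algorithm of Theorem \ref{Main theorem}, which asks at most $L = N^{2^{O(c)}}$ equivalence queries, and simulate these queries as follows. Fix $S \subset \F$ of size $2nd$. Given a hypothesis $h$, we compare $h$ and $f$ at $\lceil \log_2(L/\delta) \rceil$ independent uniformly random points of $S^X$, and we accept $h$ if they agree at all of them. The polynomial $h-f$ has total degree at most $nd$. By the Schwartz--Zippel lemma, a wrong hypothesis is accepted with probability at most $\delta/L$.

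If instead we find a point at which $h-f$ is non-zero, then we move its coordinates into $\Sigma$ one at a time while keeping the value non-zero. This is possible because a non-zero univariate polynomial of degree at most $d$ cannot vanish on all of $\Sigma$. After at most $nq$ further evaluations we have a counterexample in $\Sigma^X$. A union bound over the queries concludes the proof.
\end{proof}

\subsection{The deterministic algorithm}

The difference $h-f$ is a $\Pi$-program, and need not be a sum of $c$ ROABPs of small width, so we cannot simply test it on $\ch$. We use the hitting set at the bottom of the recursion instead.

\begin{proof}[Proof of Item 2 of Theorem \ref{Polyn reconstruction}]
Consider the recursion of Section \ref{Section: learning} started from the tuple $(f)$, and put $z = 2nqs$. A sieve at depth $j$ has parameters $m_j$, $s_j$ with $2nqm_js_j \le z^{3^j}$. The tuple of each of its subordinate sieves consists of slices, by at most $z^{3^j}$ words, of linear combinations of its own tuple. By induction, every tuple at depth $c$ lies in the span of at most
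\[ z^{1 + 3 + \dots + 3^{c-1}} \le z^{3^c} \]
restrictions of $f$, and we know the coefficients.

Each restriction of $f$ is a sum of $c$ ROABPs of width at most $w$ in the original orders. Using block-diagonal matrices, every linear combination $\kappa \cdot g$ of a tuple $g$ at depth $c$ is hence a sum of $c$ ROABPs of width at most $W = wz^{3^c}$. It can be evaluated at any point using at most $z^{3^c}$ evaluations of $f$.

We replace the sieves at depth $c$, whose list of orders is empty, by the procedure that proposes $h_\kappa = 0$ and
\[ K = \{\kappa : \kappa \cdot g \text{ vanishes on } \ch\}. \]
Since $\ch$ is a hitting set, $K$ is exactly the set of $\kappa$ with $\kappa \cdot g = 0$. So this is a proposal, and it has no errors.

By \eqref{lower error}, a proposal has an error only if the proposal of one of its subordinate sieves has one. By induction, the first proposal at depth $0$ has no errors. Its subspace contains the simple vector $1$, so $h_1 = f$. The count in Step 5 shows that $z^{2^{O(c)}}$ sieves are started in total, and those at depth $c$ now take time $z^{2^{O(c)}} |\ch|$ each. As $z \le N^{O(c)}$, the claimed bound follows.
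\end{proof}

\end{document}
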